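\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{A Shorter Route to Well-Tempered Scoring Games\\ and a Knot Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Lo}{L}
\DeclareMathOperator{\Ro}{R}
\DeclareMathOperator{\Lf}{Lf}
\DeclareMathOperator{\Rf}{Rf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\w}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\maketitle
\tableofcontents

\section{A Missing Point}
Left and Right play a game that is over after one move. Whoever makes that move pays the other player two points. Keeping score from Left's side, we write this game as $\langle -2\,|\,2\rangle$. If Left is also given one point as a present, it becomes $\langle -1\,|\,3\rangle$.

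It is tempting to evaluate these games by switching to Conway's curly brackets. But
\[ \{-2\,|\,2\}=0 \qquad\text{and}\qquad \{-1\,|\,3\}=0, \]
so Left's present has disappeared. Now fine her ten points in both games, and try again:
\[ \{-12\,|\,{-8}\}=-9 \qquad\text{and}\qquad \{-11\,|\,{-7}\}=-8. \]
The point is back. Far from zero, changing the brackets respects addition.

We use this observation to give a short proof of the main theorem of Will Johnson's thesis \emph{Combinatorial Game Theory, Well-Tempered Scoring Games, and a Knot Game}. The theorem describes all scoring games whose length has a fixed parity. Up to equivalence, such a game amounts to its parity together with a pair $a\ge b$ in a direct limit of copies of the group of short partizan games. The precise statement is Theorem~\ref{main}.

The thesis ends with a second result, which names the winner of \textsc{To Knot or Not to Knot} on every sum of rational knot shadows. Part III, which is independent of Parts I and II, proves this too (Theorem~\ref{knots}), without the computer check used in the original. The thesis also classifies games with a restricted set of scores under other operations. We neither use nor reprove those classifications.

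\subsection{Earlier work}
Sums of scoring games go back to Milnor's ``Sums of Positional Games,'' and later developments are surveyed by Larsson, Nowakowski, and Santos in ``Scoring Games: the State of Play.'' The shortest earlier proof of Theorem~\ref{main} that I know is in Johnson's article ``The Combinatorial Game Theory of Well-Tempered Scoring Games.'' Like the thesis, it first builds a theory of scoring games from inequalities for the outcome of a sum, in eight cases and their duals. It finds the possible pairs $a\ge b$ in the course of a study of order-preserving operations on games. Only then does it connect scoring games to partizan games.

Most of the objects below are Johnson's: heating, the map $\psi$, the recipe for the sides $G^\pm$, and the games built in Lemmas~\ref{parity}, \ref{onto}, and \ref{pairs}. So is the rule for outcomes in Lemma~\ref{tight}(a). So are the maps $\psi^\pm$, which the thesis introduces for three-valued games as a way of computing sides, once the theory is finished. What is new here is a direct proof that $\psi^\pm$ are additive on \emph{all} games, and the derivation of the theory from that fact. The inequalities, the inductions proving closure under sums, and the theory of order-preserving operations are no longer needed. Neither is the theory of Norton multiplication.

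The knot game, and the idea of answering a move in a bigon by cancelling it, come from \emph{A Midsummer Knot's Dream} by Henrich et al. Johnson's solution, given in the thesis and in ``The Knotting-Unknotting Game played on Sums of Rational Shadows,'' reduces the problem by a long case analysis to six shadows, which are checked by computer. We keep his plan, and in substance his strategy for odd-even shadows. We replace the case analysis by a short argument about words in three letters, and the computer check by explicit strategies on four of his six shadows. (Sorting crossings by the strands that meet there is also used, for a different game, in Giambrone and Murphy's ``The Linking-Unlinking Game.'')

\part{Combinatorial Game Theory}
\section{Games far from 0}
Let $\cG$ be the partially ordered abelian group of short partizan games. We write $x\lhd y$ for $x\not\ge y$, and $*$ for $\{0|0\}$. We assume the basics of Conway's theory. In particular, $x\le y$ iff every $x^L\lhd y$ and $x\lhd$ every $y^R$; the value of $\{A|B\}$ is an order-preserving function of the values of its options; and each short game lies between two integers.

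If $A$ and $B$ are finite subsets of $\cG$, say that a number $n$ \emph{fits} when $a\lhd n\lhd b$ for all $a\in A$ and $b\in B$.

\begin{fact}\label{classical}
If some integer fits, then $\{A|B\}$ is the fitting integer closest to $0$. If no integer fits, then $\{A|B\}$ is not an integer, and $\{A+n\,|\,B+n\}=\{A|B\}+n$ for every integer $n$.
\end{fact}
These are the classical simplicity and number translation theorems (see Chapter II of Siegel's \emph{Combinatorial Game Theory}). Number translation covers the last claim when $\{A|B\}$ is not a number. When it is a non-integral number, it is the fitting number of least denominator, and this description is unaffected by adding an integer.

When $A$ and $B$ are nonempty, only finitely many integers fit, so we can make the following definition.
\begin{definition}
Let $\{A|B\}_+$ be the greatest fitting integer and $\{A|B\}_-$ the least. If no integer fits, let both be $\{A|B\}$.
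\end{definition}
Thus $\{A|B\}_-\le\{A|B\}\le\{A|B\}_+$, and the three agree iff at most one integer fits. Since $\{A|B\}_-=-\{-B\,|\,{-A}\}_+$, each statement about one sign has a dual for the other.

Subtracting a large integer from all the options makes every fitting integer negative, and then the one closest to $0$ is the greatest. So Fact~\ref{classical} gives the identity on which our proof rests:
\begin{equation}\label{far}
\{A|B\}_+-N=\{A-N\,|\,B-N\}\qquad\text{for all large integers $N$.}
\end{equation}

\begin{lemma}\label{brackets}
Let $x=\{A|B\}_+$ and $y=\{C|D\}_+$, and let $n$ be an integer.
\begin{description}
\item[(a)] $x+n=\{A+n\,|\,B+n\}_+$.
\item[(b)] $x+y=\{A+y,\ x+C\,|\,B+y,\ x+D\}_+$.
\item[(c)] $n\le x$ iff $n\lhd b$ for every $b\in B$.
\end{description}
\end{lemma}
\begin{proof}
Part (a) is immediate from (\ref{far}). For (b), take $N$ large. By the definition of addition in $\cG$,
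\begin{align*}
x+y-2N&=\{A-N\,|\,B-N\}+\{C-N\,|\,D-N\}\\
&=\{A+y-2N,\ x+C-2N\,|\,B+y-2N,\ x+D-2N\},
\end{align*}
and we apply (\ref{far}) once more. For (c), the negative integer $n-N$ has no left options, so $n-N\le\{A-N\,|\,B-N\}$ iff $n-N\lhd b-N$ for every $b\in B$.
\end{proof}

\part{Well-tempered Scoring Games}
\section{Definitions}
\begin{definition}
An integer is an \emph{even} game, with no options. Given finite nonempty sets of left options $G^L$ and right options $G^R$, all of the same parity, $G=\langle G^L\,|\,G^R\rangle$ is a game of the opposite parity. The games obtained in this way are the \emph{well-tempered scoring games}, and $\cW$ is the set of all of them. We put $\pi(G)=0$ if $G$ is even and $\pi(G)=1$ if $G$ is odd.
\end{definition}
The \emph{positions} of $G$ are $G$ itself and the positions of its options. The integers among them are its \emph{scores}. Sums and negatives have their usual meaning for integers, and otherwise
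\[ G+H=\langle G^L+H,\ G+H^L\,|\,G^R+H,\ G+H^R\rangle,\qquad -G=\langle -G^R\,|\,{-G^L}\rangle. \]
This makes $\cW$ a commutative monoid. The \emph{outcomes} of an integer $n$ are $\Lo(n)=\Ro(n)=n$, and those of any other game are
\[ \Lo(G)=\max \Ro(G^L),\qquad \Ro(G)=\min \Lo(G^R). \]
These are the results of perfect play when Left or Right moves first. The results when Left or Right moves \emph{last} are called $\Lf(G)$ and $\Rf(G)$. So $(\Lf,\Rf)$ is $(\Lo,\Ro)$ on odd games and $(\Ro,\Lo)$ on even games. Note that $\Lo(-G)=-\Ro(G)$.

\begin{definition}
We write $G\lesssim H$ if $\Lo(G+X)\le\Lo(H+X)$ and $\Ro(G+X)\le\Ro(H+X)$ for all $X\in\cW$. We write $G\lesssim_+H$ if $G$ and $H$ have the same parity and $\Lf(G+X)\le\Lf(H+X)$ for all $X\in\cW$, and define $\lesssim_-$ in the same way using $\Rf$. The corresponding equivalence relations are $\approx$, $\approx_+$, and $\approx_-$.
\end{definition}
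These relations respect addition, so $\cW/{\approx}$ is a partially ordered monoid. It is the object that we want to describe.

\begin{lemma}\label{parity}
If $G\lesssim H$, then $G$ and $H$ have the same parity. Hence $G\lesssim H$ iff $G\lesssim_+H$ and $G\lesssim_-H$.
\end{lemma}
\begin{proof}
Let $X=\langle -N\,|\,N\rangle$, where $N$ exceeds all scores of $G$ and $H$ in absolute value. In $G+X$, the player who will not move last faces only even positions. While $X$ is unplayed, this player finds the other component odd and can move there. So the last player can be forced to play $X$, and $\Lf(G+X)<0<\Rf(G+X)$. The same holds for $H$. If the parities differ, the pairs $(\Lo,\Ro)$ for $G+X$ and $H+X$ have signs $(+,-)$ and $(-,+)$ in some order, and are incomparable.
\end{proof}

\begin{definition}
A game is an \emph{i-game} if $\Ro(P)\le\Lo(P)$ for each of its even positions $P$. It belongs to $I_{-2}$ if, in addition, $\Ro(P)\le\Lo(P)+2$ for each of its odd positions $P$.
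\end{definition}

\section{Two additive maps}
\begin{definition}
The maps $\psi,\psi^+,\psi^-:\cW\to\cG$ send each integer to itself, and are otherwise given by
\[ \psi(G)=\{\psi(G^L)\,|\,\psi(G^R)\},\qquad \psi^\pm(G)=\{\psi^\pm(G^L)\,|\,\psi^\pm(G^R)\}_\pm. \]
\end{definition}
By induction, $\psi^-(G)\le\psi(G)\le\psi^+(G)$ and $\psi^-(-G)=-\psi^+(G)$. Our opening example shows that $\psi$ is not additive. The other two maps are.

\begin{theorem}\label{additive}
For all games $G$ and $H$, we have $\psi^\pm(G+H)=\psi^\pm(G)+\psi^\pm(H)$.
\end{theorem}
\begin{proof}
This is trivial if both are integers. Otherwise, apply the inductive hypothesis to the options of $G+H$. What remains is Lemma~\ref{brackets}(a) if one summand is an integer, and Lemma~\ref{brackets}(b) if neither is.
\end{proof}

Call $G$ \emph{tight} if $\psi^+(P)=\psi^-(P)$ for every position $P$ of $G$. Each position of a sum is a sum of positions. So Theorem~\ref{additive} tells us at once that \emph{tight games are closed under sums and negatives, and $\psi$ respects both operations on tight games.}

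\begin{lemma}\label{tight}
Let $G$ be a game and $n$ an integer.
\begin{description}
\item[(a)] If $G$ is tight, then
\[ n\le\psi(G)\iff n\le\Ro(G)-\pi(G),\qquad \psi(G)\le n\iff \Lo(G)+\pi(G)\le n. \]
\item[(b)] If $G$ is not an integer and its options are tight, then $n$ fits between the $\psi(G^L)$ and the $\psi(G^R)$ iff $\Lo(G)+\pi(G)\le n\le\Ro(G)-\pi(G)$.
\item[(c)] $G$ is tight iff $G\in I_{-2}$.
\end{description}
\end{lemma}
\begin{proof}
Integers are trivial, so suppose that $G$ has options, all of them tight. By induction they satisfy (a). As $\pi(G^R)=1-\pi(G)$, this says that $n\lhd\psi(G^R)$ iff $n\le\Lo(G^R)-\pi(G)$. Therefore
\[ n\lhd\psi(G^R)\text{ for all }G^R\iff n\le\Ro(G)-\pi(G). \]
Dually, $\psi(G^L)\lhd n$ for all $G^L$ iff $\Lo(G)+\pi(G)\le n$. These two statements give (b). With Lemma~\ref{brackets}(c) and its dual, they give (a). Finally, $G$ is tight iff at most one integer fits, which by (b) means $\Ro(G)\le\Lo(G)+2\pi(G)$. So (c) follows by induction.
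\end{proof}

\section{Heating and Sides}
For $t\in\Z$, let $h^tG$ be the game $G$ with a bonus of $t$ points paid to a player each time he or she moves. That is, $h^tn=n$ for integers, and otherwise
\[ h^tG=\langle h^tG^L+t\,|\,h^tG^R-t\rangle. \]
This is \emph{heating} by $t$, and we write $h$ for $h^1$. Heating commutes with sums and negatives, and $h^sh^t=h^{s+t}$. In alternating play the bonuses cancel in pairs, so
\begin{equation}\label{heat}
\Lo(h^tG)=\Lo(G)+t\pi(G),\qquad \Ro(h^tG)=\Ro(G)-t\pi(G).
\end{equation}
As $h^tG+X=h^t(G+h^{-t}X)$, it follows that $h$ induces an automorphism of $\cW/{\approx}$. By (\ref{heat}) and Lemma~\ref{tight}(c), $h$ takes tight games to tight games, and
\begin{center}
$G$ is an i-game iff $h^tG$ is tight for all large $t$.
\end{center}
In particular, i-games are closed under sums and negatives.

Any game can be made into an i-game by repairing its bad positions from the bottom up.
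\begin{definition}
The \emph{upside} $G^+$ of an integer is that integer. For any other $G$, form $\widehat G=\langle (G^L)^+\,|\,(G^R)^+\rangle$. If $\widehat G$ is even and $\Lo(\widehat G)<\Ro(\widehat G)$, let $G^+$ be the integer $\Ro(\widehat G)$. Otherwise let $G^+=\widehat G$. The \emph{downside} $G^-=-(-G)^+$ is defined dually, with $\Lo$ as the replacement value.
\end{definition}
Both sides are i-games with the parity of $G$. Since $\Lf(G)$ is $\max\Lf(G^L)$ for odd $G$ and $\min\Lf(G^R)$ for even $G\notin\Z$, induction gives the first of the dual equations
\begin{equation}\label{final}
\Lf(G)=\Lf(G^+),\qquad \Rf(G)=\Rf(G^-).
\end{equation}

\begin{lemma}\label{large}
For every game $G$, we have $\psi^\pm(h^tG)=\psi(h^tG^\pm)$ for all large $t$.
\end{lemma}
Here and below, $h^tG^\pm$ means $h^t(G^\pm)$.
\begin{proof}
Take the sign $+$, and suppose $G$ is not an integer. For large $t$ the options of $h^t\widehat G$ are tight, and by induction and Theorem~\ref{additive} they have the same values of $\psi^+$ as those of $h^tG$. So $\psi^+(h^tG)=\psi^+(h^t\widehat G)$. If $G^+=\widehat G$, we are done, since $h^tG^+$ is tight for large $t$. Otherwise, Lemma~\ref{tight}(b) and (\ref{heat}) show that the greatest fitting integer for $h^t\widehat G$ is $\Ro(\widehat G)=G^+$.
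\end{proof}

\begin{lemma}\label{sufficient}
If $G$ and $H$ have the same parity, and $\psi^+(h^tG)\le\psi^+(h^tH)$ for all large $t$, then $G\lesssim_+H$. The same holds with the sign $-$.
\end{lemma}
\begin{proof}
Given $X$, add $\psi^+(h^tX)$ to both sides. For large $t$, Theorem~\ref{additive} and Lemma~\ref{large} give
\[ \psi\bigl(h^t(G+X)^+\bigr)\le\psi\bigl(h^t(H+X)^+\bigr). \]
These are the values of two tight games of the same parity. By Lemma~\ref{tight}(a), each outcome of the first game is at most the corresponding outcome of the second. Now (\ref{heat}) and (\ref{final}) give $\Lf(G+X)\le\Lf(H+X)$.
\end{proof}

\begin{lemma}\label{compare}
Let $G$ and $H$ be i-games of the same parity, and let $t$ be any integer for which $h^tG$ and $h^tH$ are tight. Then the following five conditions are equivalent:
\[ G\lesssim H,\quad G\lesssim_+H,\quad G\lesssim_-H,\quad \Ro(H-G)\ge0,\quad \psi(h^tG)\le\psi(h^tH). \]
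In particular, $G-G\approx0$.
\end{lemma}
\begin{proof}
The last two are equivalent by Lemma~\ref{tight}(a), applied to the even tight game $h^t(H-G)$. In particular $\Ro(G-G)\ge0$ and $\Ro(H-H)\ge0$. The fourth condition does not mention $t$, so it implies the fifth for all large $t$, and then the first three by Lemma~\ref{sufficient}. Conversely, the first implies the second and third, and these give, respectively,
\[ \Ro(H-G)\ge\Ro(G-G)\ge0,\qquad -\Ro(H-G)=\Lo(G-H)\le\Lo(H-H)\le0. \]
Finally, $G-G$ is an even i-game with $\psi(h^t(G-G))=0$, so $G-G\approx0$.
\end{proof}

\begin{corollary}\label{sides}
For all games $G$ and $H$,
\[ G\approx_\pm G^\pm,\qquad (G+H)^\pm\approx G^\pm+H^\pm,\qquad G^-\lesssim G^+. \]
\end{corollary}
\begin{proof}
The first claim follows from Lemmas~\ref{large} and \ref{sufficient}. By Lemma~\ref{compare}, the others can be tested by applying $\psi h^t$ for large $t$. Lemma~\ref{large} then turns them into Theorem~\ref{additive} and the inequality $\psi^-\le\psi^+$.
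\end{proof}

\section{Which values occur?}
For a short partizan game $x$, put $\int x=x$ if $x$ equals an integer, and otherwise
\[ \textstyle\int x=\{\int x^L+1+*\ |\ \int x^R-1+*\}. \]
This is overheating from $1$ to $1*$, also known as Norton multiplication by $\{1*|\}$. For now we regard it as an operation on forms.

\begin{lemma}\label{onto}
For every short partizan game $x$ there is an even tight game $\phi(x)$ with $\psi(\phi(x))=x$ and $\psi(h\phi(x))=\int x$. There is also an odd tight game on which $\psi$ takes the value $x$.
\end{lemma}
\begin{proof}
The game $O=\langle-1\,|\,1\rangle$ is odd and tight, with $\psi(O)=0$ and $\psi(hO)=*$. If $x$ equals an integer, let $\phi(x)$ be that integer. Otherwise $x$ has options on both sides, and we set
\[ \phi(x)=\langle\phi(x^L)+O\,|\,\phi(x^R)+O\rangle. \]
By induction these options are odd and tight, and $\psi$ sends them to $x^L$ and $x^R$. No integer fits, so $\phi(x)$ is tight, and $\psi(\phi(x))=x$. Likewise $\psi$ sends the options of $h\phi(x)$ to $\int x^L+*+1$ and $\int x^R+*-1$. For the odd game, take $\phi(x)+O$.
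\end{proof}

\begin{lemma}\label{pairs}
If $A$ and $B$ are i-games with $B\lesssim A$, then some game $G$ has $G^+\approx A$ and $G^-\approx B$. If all scores of $A$ and $B$ lie in a set $S$, we can arrange the same for $G$.
\end{lemma}
\begin{proof}
Suppose first that $U$ and $V$ are i-games with the same tree, and that at each ending their scores satisfy $u\ge v$. Wherever $u>v$, replace the ending by
\[ \bigl\langle\,\langle v|v\rangle\,\big|\,\langle u|u\rangle\,\bigr\rangle, \]
an even game with upside $u$ and downside $v$. By the definition of sides, the resulting game has upside $U$ and downside $V$.

It remains to find such $U\approx A$ and $V\approx B$. Applying an order-preserving function to all the scores of a game applies the same function to the outcomes of every position, and so preserves i-games. Now $C=A-B$ is an even i-game with $\Lo(C)\ge\Ro(C)\ge0$. Let $C'$ be obtained by changing each score $n$ of $C$ to $\min(n,0)$. Then $C'$ is an even i-game with both outcomes $0$, so $C'\approx0$ by Lemma~\ref{compare}. Take $U=C+B$ and $V=C'+B$.

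For the last claim, choose an order-preserving $f:\Z\to S$ that fixes $S$ pointwise, and apply it to the scores of $U$ and $V$. If $P\lesssim Q$ are i-games, then $fP\lesssim fQ$ by Lemma~\ref{compare}, because a strategy that secures $q-p\ge0$ in $Q-P$ also secures $f(q)-f(p)\ge0$. Hence $fU\approx fA=A$ and $fV\approx fB=B$.
\end{proof}

\section{The structure theorem}
Let $\cI$ be the set of i-games modulo $\approx$. We regard the two elements of $\Z_2$ as incomparable, and order products componentwise.

\begin{theorem}[Johnson]\label{main}
$\quad$
\begin{description}
\item[(a)] $\cI$ is a partially ordered abelian group, with inverses given by negation. For each game $G$, the sides $G^\pm$ are the unique i-games, up to $\approx$, with $G\approx_\pm G^\pm$. The map $G\mapsto(G^+,G^-)$ induces an isomorphism of partially ordered monoids
\[ \cW/{\approx}\ \cong\ \{(a,b)\in\cI\times\cI: a\ge b\}. \]
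Negation becomes $(a,b)\mapsto(-b,-a)$. The invertible elements are the pairs $(a,a)$, that is, the classes of i-games.
\item[(b)] $I_{-2}$ is closed under sums and negatives, and $(\pi,\psi)$ induces an isomorphism of partially ordered groups $I_{-2}/{\approx}\cong\Z_2\times\cG$.
\item[(c)] Overheating is a well-defined embedding of the partially ordered group $\cG$ into itself, and
\[ \cI\ \cong\ \Z_2\times\varinjlim\Bigl(\cG\xrightarrow{\ \int\ }\cG\xrightarrow{\ \int\ }\cG\xrightarrow{\ \int\ }\cdots\Bigr). \]
Here the first coordinate is parity, and an even i-game $G$ corresponds to $\psi(h^tG)$ in the $t$th copy of $\cG$, for any large $t$.
\item[(d)] For every game, $\Lf(G)=\Lf(G^+)$ and $\Rf(G)=\Rf(G^-)$. If $G$ is an i-game and $h^tG\in I_{-2}$, then
\begin{align*}
\Lo(G)&=\min\{n\in\Z:n\ge\psi(h^tG)\}-(t+1)\pi(G),\\
\Ro(G)&=\max\{n\in\Z:n\le\psi(h^tG)\}+(t+1)\pi(G).
\end{align*}
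\end{description}
\end{theorem}
\begin{proof}
(a) The first two sentences follow from Lemma~\ref{compare} and Corollary~\ref{sides}, which also show that $G\lesssim_\pm H$ iff $G^\pm\lesssim H^\pm$. So the map is an order embedding, by Lemma~\ref{parity}. By Corollary~\ref{sides} it is additive and lands in the stated set, and by Lemma~\ref{pairs} it is onto. The rule for negation holds by the definition of $G^-$. A pair $a\ge b$ is invertible iff also $-a\ge-b$, that is, iff $a=b$.

(b) $I_{-2}$ is the class of tight games, which is closed under both operations and on which $\psi$ is additive. The map is an order embedding by Lemmas~\ref{parity} and \ref{compare}, and is onto by Lemma~\ref{onto}.

(c) The odd i-game $\langle0|0\rangle$ is its own negative, so $\cI$ is the product of $\Z_2$ and its even part. The even part is the union of the subgroups $J_0\subseteq J_1\subseteq\cdots$, where $J_t$ consists of the classes of even games $G$ with $h^tG$ tight. By (b), each $\psi h^t:J_t\to\cG$ is an isomorphism, with inverse $h^{-t}\phi$. These isomorphisms turn the inclusion $J_t\subseteq J_{t+1}$ into the map $x\mapsto\psi(h\phi(x))=\int x$. This proves both claims.

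(d) Combine (\ref{final}), (\ref{heat}), and Lemma~\ref{tight}(a).
\end{proof}

The same description applies to games of fixed length. Indeed, replacing an ending $n$ by $\langle\langle n|n\rangle\,|\,\langle n|n\rangle\rangle$ does not change $\psi^\pm(h^tG)$ for $t\ge0$, by Lemma~\ref{tight}. So by Lemma~\ref{sufficient} we can pad all lines of play to a common length without changing the class of $G$.

\part{Knots}
\section{Rational Shadows as Words}
A \emph{shadow} is a knot diagram on the sphere whose crossings have not been given an upper and a lower strand. In \textsc{To Knot or Not to Knot}, Ursula and King Lear alternately resolve one crossing. Ursula wins if the finished diagram is an unknot, and otherwise King Lear wins.

We say that $T$ \emph{reduces} to $T'$ if we can get from $T$ to $T'$ by removing kinks and pulling apart bigons. These are the shadows of the simplifying Reidemeister I and II moves, which Johnson calls phony Reidemeister moves. The resolution of a kink never matters. To \emph{cancel} a bigon is to resolve its second crossing so that the same strand is on top at both.

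The \emph{rational shadow} $[a_1,\ldots,a_n]$ is drawn on three vertical strands. Going down, twist the left pair and the right pair alternately, making regions of $a_1,\ldots,a_n$ crossings. At the top, put a cap on the adjacent pair that the first region does not twist. At the bottom, put a cup on the adjacent pair that the last region does not twist. Join the two remaining ends by an arc with no crossings. This is the usual closure of Conway's rational tangle, drawn as a plat. We only consider shadows with one component.

\begin{definition}
A rational shadow is \emph{odd-even} if all $a_i$ are positive, exactly one is odd, and that one comes first or last. We also count the shadow with no crossings as odd-even.
\end{definition}

Give each resolved crossing the sign $+1$ or $-1$ according to whether it agrees with a fixed alternating resolution, and let $c_i$ be the sum of the signs in the $i$th region. We need the following standard facts (see Conway's ``An Enumeration of Knots and Links,'' or Kauffman and Lambropoulou's ``On the Classification of Rational Knots'').
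\begin{fact}\label{det}
The resulting knot has determinant $|K(c_1,\ldots,c_n)|$, where $K()=1$, $K(c_1)=c_1$, and
\[ K(c_1,\ldots,c_i)=c_iK(c_1,\ldots,c_{i-1})+K(c_1,\ldots,c_{i-2}). \]
The determinant is multiplicative under connected sum, and is $1$ for the unknot.
\end{fact}

Starting on the closing arc, the knot runs down a strand $\w A$, through the cup, up a strand $\w B$, over the cap, and down a strand $\w C$. Record which strand is in the middle at the top, and again after each crossing. This gives a \emph{word}
\[ m_0m_1\cdots m_k,\qquad m_0\ne\w A,\quad m_k\ne\w C,\quad m_{i-1}\ne m_i, \]
in which the $i$th crossing is between the strands $m_{i-1}$ and $m_i$. Every such word describes a shadow, unique up to reflection. The twist regions are the maximal runs of crossings between the same two strands. For example, $\w{BABCB}$ is $[2,2]$. Turning the picture upside down reverses the word and exchanges $\w A$ with $\w C$.

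We can change a word in three ways:
\begin{itemize}
\item A block $XYX$ is a bigon, and pulling it apart leaves $X$.
\item If $m_1\ne\w A$, then the first crossing forms a kink with the cap, and removing it deletes $m_0$. Likewise we can delete $m_k$ if $m_{k-1}\ne\w C$.
\item If $m_1=\w A$, then sliding the first crossing over the top of the cap switches $m_0$ between $\w B$ and $\w C$ without changing the shadow. Likewise we can choose $m_k$ freely if $m_{k-1}=\w C$.
\end{itemize}
If $m_1=\w A$ and $k\ge2$, we can choose $m_0=m_2$ and then delete $m_0m_1$. So a word reduces to any of its blocks that does not begin with $\w A$ or end with $\w C$. Moreover, \emph{every rational shadow reduces to one with at most one crossing.}

\begin{lemma}\label{four}
Every rational shadow either becomes odd-even when kinks are removed, or reduces to one of
\[ [2,2],\qquad[2,1,1,2],\qquad[3,1,3],\qquad[2,2,1,2,2]. \]
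\end{lemma}
\begin{proof}
If no $\w A$ comes before a $\w C$, then removing kinks leaves at most one crossing. Otherwise, call the block from the first $\w A$ to the last $\w C$ the \emph{core}. Removing kinks leaves the core with one freely chosen letter at each end. By further reductions we can replace $XYX$ by $X$ in the core, or replace the core by any of its blocks that runs from an $\w A$ to a $\w C$. The four listed shadows have cores
\[ \w{ABC},\qquad\w{ACBAC},\qquad\w{ABACBC},\qquad\w{ACBCABAC}. \]

Suppose $\w B$ is never next to $\w A$ in the core. Choosing $m_0=\w C$, we get a word
\begin{equation}\label{comb}
\w CX_1\w CX_2\cdots\w CX_r\qquad(X_i\in\{\w A,\w B\}).
\end{equation}
Its last region is odd and the others are even, so it is odd-even. The case where $\w B$ is never next to $\w C$ is the same upside down. So suppose that both adjacencies occur.

If the core contains $\w{ABC}$, we are done. If it contains $\w{CBA}$ but not $\w{ABC}$, extend this block to the nearest $\w A$ on the left and the nearest $\w C$ on the right. The result is $\w{AC}(\w{BC})^i\w{BA}(\w{BA})^j\w C$, which reduces to $\w{ACBAC}$.

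Otherwise each $\w B$ in the core sits in an $\w{ABA}$ or a $\w{CBC}$, and both kinds occur. Pull apart these bigons until one of each kind is left. The letters between the two remaining $\w B$'s alternate, and reduce to $\w{AC}$ or $\w{CA}$. The core now contains $\w{ABACBC}$ or $\w{CBCABA}$. The latter must be preceded by $\w A$ and followed by $\w C$.
\end{proof}

\section{Odd-Even Shadows}
\begin{lemma}\label{ursula}
Ursula wins, whoever starts, on any connected sum of shadows that become odd-even when kinks are removed.
\end{lemma}
\begin{proof}
Set the kinks aside as moves with no effect. Turn each remaining summand with crossings so that its odd region is last. Then $m_0=m_2=\cdots=m_{k-1}$, and $m_{k-1}=\w C$ because the last crossing is not between the cupped strands. So its word has the form (\ref{comb}). Ursula keeps every summand in this form, with all crossings unresolved except possibly the last.

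If King Lear plays in one of the bigons $\w CX_i\w C$, she cancels it. Any other move of his preserves the form. When she has no bigon to cancel, she resolves a kink or a last crossing if one is available. If not, some summand has $r\ge2$ and its last crossing resolved. She slides that crossing around the cup, if necessary, so that $X_r=X_{r-1}$, and cancels the bigon $X_{r-1}\w CX_r$. This leaves (\ref{comb}) with $r-1$ in place of $r$.

When play ends, every summand has at most one crossing left, and so is an unknot.
\end{proof}

\section{Having the Last Word}
\begin{lemma}\label{groups}
Mark some disjoint groups of crossings, none having exactly one unresolved crossing. Then the player due to move last can make the final move in every unfinished group, as follows. If some group has one unresolved crossing, resolve it. Otherwise make any \emph{free} move, meaning a move outside the groups or in a group with an odd number of unresolved crossings.
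\end{lemma}
\begin{proof}
This player always faces an odd number of unresolved crossings, so a free move exists whenever one is needed. After each of his or her moves, no group has exactly one unresolved crossing. The opponent therefore cannot finish a group, and can leave at most one group with a single crossing.
\end{proof}

Suppose a summand $T$ reduces to $T'$. The last player can mark each bigon used in the reduction as a group, and cancel it. At the end, the reduction can be carried out by real Reidemeister moves. So the knot type of this summand is determined by the crossings of $T'$, among which the last player may mark further groups.

\begin{lemma}\label{lear}
If King Lear moves last in a connected sum of shadows, one of which reduces to one of the four shadows listed in Lemma~\ref{four}, then he wins.
\end{lemma}
\begin{proof}
He cancels the bigons of the reduction. By Fact~\ref{det}, it is enough for him to get $|K|\ne1$ on the listed shadow. Finishing a group lets him avoid any one value of its total. In a group of two, he can choose between a total of $0$ and a total of absolute value $2$.

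\emph{The shadow $[2,2]$, with totals $p,q$.} He marks both regions and makes $|p|=|q|=2$. Then $|K|=|pq+1|\ge3$.

\emph{The shadow $[2,1,1,2]$, with totals $p,x,y,s$.} He marks the two end regions, and makes the middle two crossings a third group. He arranges that $|p|=|s|=2$ and $x=y$. Then
\[ |K|=|2ps+x(p+s)+1|\ge8-4-1=3. \]

\emph{The shadow $[3,1,3]$, with totals $x,y,z$.} He marks the two end regions, and spends his first free move on $y$ if it is still open. Ursula's first move in an end region leaves him a free move, so $y$ is settled before he finishes either region. He makes $x\ne-y$ and $z\ne-y$. Then $x+y$ and $z+y$ are even and nonzero, so
\[ |K|=|(x+y)(z+y)-1|\ge3. \]

\emph{The shadow $[2,2,1,2,2]$, with totals $p,q,y,r,s$.} He marks the four pairs, so Ursula is the first to play in one of them. He answers with the same sign. Reversing or negating the totals does not change $|K|$, so we may assume that he has just made $p=2$ or $q=2$.
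\begin{itemize}
\item If $p=2$, he adds the crossing $y$ to the group of $q$, and makes $s=0$ and $q+y\ne-1$. Since $q+y$ is odd, $|K|=|2(q+y)+1|\ge3$.
\item If $q=2$, he adds the crossing $y$ to the group of $s$, and makes $r=0$, $|p|=2$, and $y+s\ne-1$. Then $K=(2p+1)(y+s)+p$ is $5(y+s)+2$ or $-3(y+s)-2$. Since $y+s$ is odd, $|K|\ge5$.
\end{itemize}
In both cases the enlarged group has two or three unresolved crossings, so Lemma~\ref{groups} still applies.
\end{proof}

\section{Who wins a sum?}
\begin{theorem}[Johnson]\label{knots}
Let $T$ be a connected sum of rational knot shadows. If every summand becomes odd-even when kinks are removed, then Ursula wins, whoever starts. Otherwise the first player wins when $T$ has an odd number of crossings, and the second player wins when it has an even number.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{ursula}. The second says that whoever moves last wins. If this is King Lear, use Lemmas~\ref{four} and \ref{lear}. If it is Ursula, she reduces every summand to a shadow with at most one crossing, and cancels the bigons of these reductions by Lemma~\ref{groups}. Every summand then ends as an unknot.
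\end{proof}

\appendix
\section{Bibliography}
The theorems proved here, and their earlier proofs, are in:
\begin{itemize}
\item Johnson, Will. \emph{Combinatorial Game Theory, Well-Tempered Scoring Games, and a Knot Game}. arXiv:1107.5092, 2011.
\item Johnson, Will. ``The Combinatorial Game Theory of Well-Tempered Scoring Games.'' \emph{International Journal of Game Theory} 43 (2014). arXiv:1112.3610.
\item Johnson, Will. ``The Knotting-Unknotting Game played on Sums of Rational Shadows.'' arXiv:1107.2635, 2011.
\end{itemize}
The other sources are:
\begin{itemize}
\item Conway, John. ``An Enumeration of Knots and Links, and Some of Their Algebraic Properties.'' In \emph{Computational Problems in Abstract Algebra}, Pergamon, 1970.
\item Conway, John. \emph{On Numbers and Games}. Second edition, A K Peters, 2001.
\item Giambrone, Adam and Jake Murphy. ``The Linking-Unlinking Game.'' \emph{Involve} 12 (2019), 1109--1141.
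\item Henrich, A., N. MacNaughton, S. Narayan, O. Pechenik, R. Silversmith, and J. Townsend. ``A Midsummer Knot's Dream.'' arXiv:1003.4494, 2010.
\item Kauffman, Louis and Sofia Lambropoulou. ``On the Classification of Rational Knots.'' \emph{L'Enseignement Math\'ematique} 49 (2003).
\item Larsson, Urban, Richard Nowakowski, and Carlos Pereira dos Santos. ``Scoring Games: the State of Play.'' In \emph{Games of No Chance 5}, MSRI Publications 70.
\item Milnor, John. ``Sums of Positional Games.'' In \emph{Contributions to the Theory of Games II}, Princeton, 1953.
\item Siegel, Aaron. \emph{Combinatorial Game Theory}. Graduate Studies in Mathematics 146, American Mathematical Society, 2013.
\end{itemize}
\end{document}
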